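\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tang}{{\mathcal{F}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pol}{\mathscr{P}}
\newcommand{\Ker}{\mathscr{K}}
\newcommand{\Sob}{\mathscr{S}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dis}{\mathrm{dis}}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
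\DeclareMathOperator{\imag}{Im}

\begin{document}

\title[Weyl Law]{A Weyl Law for Tangential Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The reduced tangential cohomology of a compact Riemannian foliation
  carries a transversal Laplacian with discrete spectrum. We prove a
  Weyl law for this operator in each single degree, the constant being
  Connes' $L^2$-Betti number of the leaves. The law is established for
  all Riemannian foliations with solvable structural Lie algebra and
  for all Lie foliations whose Lie algebra is the direct sum of a
  solvable and a compact one. For arbitrary Riemannian foliations we
  obtain two-sided bounds.

  For these classes, square integrable harmonic forms on the leaves
  force the cohomology to be infinite dimensional. A conjecture of
  \'Alvarez L\'opez and Kordyukov is shown to hold there to leading
  order, and to fail in its exact form in every codimension at least
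  two.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{{}}

Throughout, $M$ is a closed connected manifold with a smooth foliation
of codimension $q\ge1$ and with a bundle-like metric. We write
$\tang M$ for the tangential subbundle and
$(\Omega^*_\tang(M),d_\tang)$ for the complex of smooth complex valued
tangential forms. The maximal Hausdorff quotient of its cohomology is
the reduced tangential cohomology $\bar H^*_\tang(M)$.

In Deninger's program~\cite{Den} these spaces model the cohomology on
which the zeros of zeta functions should appear as eigenvalues.
M\"umken's coincidence formula~\cite{Mum1} applies when they are finite
dimensional. Often they are not, even if the leaves are dense, and
\'Alvarez L\'opez and Hector~\cite{AH} posed the problem of deciding
this from the geometry. Lefschetz formulas and index theorems only
control an alternating sum over the degrees. Our aim is to determine
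the size of each individual space $\bar H^k_\tang(M)$.

The answer is given in terms of the leaves. Almost every point of~$M$
lies on a leaf without holonomy. On such a leaf let $\pi_k(x,x')$ be
the kernel of the orthogonal projection onto the square integrable
harmonic $k$-forms. Connes' Betti number~\cite{Con} for the transversal
volume is
\begin{displaymath}
  \beta_k:=\int_M\tr\pi_k(x,x)\:dx .
\end{displaymath}
It vanishes if and only if almost no leaf carries such a form other
than zero.

We need two notions from Molino's theory~\cite{Mol}. A Lie foliation
with Lie algebra~$\mathfrak g$ is the kernel of a pointwise surjective
$\mathfrak g$-valued $1$-form~$\omega$ with
$d\omega+\frac12[\omega,\omega]=0$. For these we always take the
transversal metric induced by an inner product on~$\mathfrak g$. An
arbitrary Riemannian foliation lifts to its bundle of transversal
orthonormal frames, and the lift restricts to a Lie foliation on each
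leaf closure. The Lie algebra occurring there is called the structural
Lie algebra.

\subsection{{}}

The Laplacian of the local transversal manifolds induces an
endomorphism~$\Theta$ of $\bar H^*_\tang(M)$,
cf.~Section~\ref{sec:laplace}. It need not be normal, but it has the
following properties.

\begin{prop}
  \label{prop:spectrum}
  The generalized eigenspaces of~$\Theta$ in $\bar H^k_\tang(M)$ are
  finite dimensional and span a dense subspace. The eigenvalues form a
  closed discrete subset of a region
  \begin{equation}
    \label{eq:parabola}
    \re\mu\ge-C,\qquad|\imag\mu|\le C(1+|\re\mu|)^{1/2}.
  \end{equation}
\end{prop}

Let $m_k(\mu)$ be the dimension of the generalized eigenspace
of~$\mu$, and put
\begin{displaymath}
  N_k(\lambda):=\sum_{\re\mu\le\lambda}m_k(\mu),\qquad
  \theta_k(t):=(4\pi t)^{q/2}\sum_\mu m_k(\mu)\,e^{-t\re\mu}.
\end{displaymath}
Our main result is the following Weyl law,
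cf.~Section~\ref{sec:weyl}.

\begin{thm}
  \label{thm:weyl}
  Suppose that one of the following conditions holds.
  \begin{enumerate}
  \item[(a)] The structural Lie algebra is solvable.
  \item[(b)] The foliation is a Lie foliation whose Lie algebra is the
    direct sum of a solvable and a compact semisimple Lie algebra.
  \item[(c)] One has $\beta_{k-1}\beta_k=\beta_k\beta_{k+1}=0$.
  \end{enumerate}
  Then, as $\lambda\to\infty$,
  \begin{displaymath}
    N_k(\lambda)=\frac{\beta_k}{(4\pi)^{q/2}\,\Gamma(\frac q2+1)}\,\lambda^{q/2}+o(\lambda^{q/2}).
  \end{displaymath}
\end{thm}

The two sides are of a different nature. On the left we count classes
of forms which are smooth on~$M$ and do not decay along the leaves. On
the right are forms which are square integrable on a single leaf. In
(a) and~(b) there is no hypothesis on the leaves, no spectral gap and
no Diophantine condition. Case~(a) contains all Riemannian foliations
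of codimension one and all those on simply connected manifolds.
Case~(b) contains the suspension of every homomorphism from the
fundamental group of a closed manifold to a compact connected Lie
group. There the leaves are in general not amenable, and the proof
passes through $\ell$-adic Lie groups.

Without any assumption we get the following bounds,
cf.~Section~\ref{sec:defect}.

\begin{thm}
  \label{thm:bounds}
  For every Riemannian foliation and every~$k$,
  \begin{displaymath}
    \beta_k-\beta_{k-1}-\beta_{k+1}\le\liminf_{t\to0}\theta_k(t)\le\limsup_{t\to0}\theta_k(t)\le\beta_k .
  \end{displaymath}
\end{thm}

\begin{cor}
  \label{cor:infinite}
  The space $\bar H^k_\tang(M)$ is infinite dimensional if
  $\beta_k>\beta_{k-1}+\beta_{k+1}$. In the cases {\rm(a)}
  and~{\rm(b)} it suffices that $\beta_k>0$. In case~{\rm(b)} it
  suffices that one leaf carries a nonzero square integrable harmonic
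  $k$-form.
\end{cor}

\subsection{{}}

Consider a Lie foliation with dense leaves, and let $G$ be the simply
connected group of its Lie algebra~$\mathfrak g$. The right
translations of~$G$ lift to foliated diffeomorphisms~$\phi_g$ of~$M$,
unique up to tangential homotopy, so $G$ acts on $\bar H^k_\tang(M)$.
\'Alvarez L\'opez and Kordyukov~\cite{AK3} showed that this
representation has a distributional character~$\Tr^k_\dis$. They
conjectured that
\begin{equation}
  \label{eq:conjecture}
  \Tr^k_\dis-\beta_k\,\delta_e\quad\text{is smooth near the identity $e\in G$}
\end{equation}
for every~$k$, cf.~\cite[Conjecture~1.7]{AK3}. Their purpose was to
obtain the last assertion of Corollary~\ref{cor:infinite}, which they
proved for leaves of dimension two. For
$f\in C_c^\infty(\mathfrak g)$ and small $\epsilon>0$ define a test
function supported near~$e$ by $f_\epsilon(\exp X):=f(X/\epsilon)$.

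\begin{thm}
  \label{thm:conjecture}
  Statement~\eqref{eq:conjecture} fails in every codimension $q\ge2$,
  and it fails for $G=\mathrm{SU}(2)$. However, under each of the
  conditions {\rm(a)}, {\rm(b)} and~{\rm(c)} its leading term is
  correct, that is,
  \begin{displaymath}
    \lim_{\epsilon\to0}\langle\Tr^k_\dis,f_\epsilon\rangle=\beta_k\,f(0).
  \end{displaymath}
\end{thm}

\subsection{{}}

Now let $q=1$ and let a flow be given which maps leaves to leaves and
is everywhere transversal to them. Measure transversal length by flow
time. In Deninger's analogy the eigenvalues~$\rho$ of the
infinitesimal generator on $\bar H^k_\tang(M)$ correspond to zeros or
poles. The Weyl law then becomes a counterpart of the Riemann--von
Mangoldt formula in each degree.

\begin{cor}
  \label{cor:flow}
  Counted with algebraic multiplicity, the number of
  eigenvalues~$\rho$ on $\bar H^k_\tang(M)$ with $|\imag\rho|\le T$ is
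  $\beta_kT/\pi+o(T)$.
\end{cor}

\subsection{{}}

The tangential Hodge decomposition is due to \'Alvarez L\'opez and
Kordyukov~\cite{AK1}. They also proved that a self-adjoint relative
of~$\Theta$ has discrete spectrum, and that a nonzero \emph{integrable}
harmonic form on a leaf makes the cohomology infinite dimensional.
Criteria in terms of intersection numbers are given in~\cite{AH},
where Lie foliations with compact group are already studied by passing
to a suspension. Alternating sums are treated in
\cite{AK2,AK3,Mum2} and, for flows with preserved leaves,
in~\cite{AKL}.

Theorem~\ref{thm:weyl} resembles L\"uck's approximation
theorem~\cite{Luck}, with high frequencies in place of large finite
covers. As there, the upper bound is the easy half. It rests on a
variant of Kordyukov's adiabatic trace formula~\cite{Kor}. Our use of
amenability follows Cheeger and Gromov~\cite{CG} and Dodziuk and
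Mathai~\cite{DM}. The passage from group rings to Iwasawa algebras
goes back to Harris~\cite{Har} and to Farkas and Linnell~\cite{FL}. For
products of copies of~$\mathrm{SL}_2$, representations of large weight
were treated in this way by Marshall~\cite{Mar}, Fu~\cite{Fu} and
Guerrero S\'anchez and Souza~\cite{GS}. Lemma~\ref{lem:nullity} is an
averaged form of the conjecture of~\cite{GS}, and the idea of reducing
a lattice of polynomials to functions on a finite quotient is
Marshall's.

We expect the Weyl law to hold for all Riemannian foliations, but we
have not proved this. Outside the cases (a), (b) and~(c), for instance
for general Lie foliations with algebra $\mathfrak{sl}_2(\R)$, we only
have Theorem~\ref{thm:bounds}. We also leave
\eqref{eq:conjecture} undecided for $q=1$.

\section{The Transversal Laplacian}
\label{sec:laplace}

Let $\delta_\tang$ be the codifferential of the leaves. Since the
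metric is bundle-like, it is the formal adjoint of~$d_\tang$ on~$M$.
The operator $D=d_\tang+\delta_\tang$ is essentially self-adjoint in
the $L^2$-completion of $\Omega_\tang^*(M)$, and we put
$\Delta_\tang=D^2$. There is an orthogonal decomposition
\begin{displaymath}
  1=\Pi+P_d+P_\delta
\end{displaymath}
into the projections onto $\ker D$, $\overline{\im d_\tang}$ and
$\overline{\im\delta_\tang}$. The kernel of~$P_\delta$ consists of the
forms which are closed in the sense of distributions.

Let $\hat M\to M$ be the $\mathrm O(q)$-bundle of transversal
orthonormal frames with its lifted foliation. Tangential forms on~$M$
are the same as $\mathrm O(q)$-invariant tangential forms on~$\hat M$.
Let $X_i$ be the vector field on~$\hat M$ which is horizontal for the
transversal Levi-Civita connection and which projects, at a given
frame, to the $i$th vector of that frame in $(\tang M)^\perp$. The
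flow of~$X_i$ preserves the lifted foliation~\cite{Mol}. Hence the Lie
derivative~$\mathcal L_{X_i}$ acts on tangential forms and commutes
with~$d_\tang$.

\begin{defn}
  The \emph{transversal Laplacian}~$\Theta$ is the restriction of the
  $\mathrm O(q)$-invariant operator $-\sum_i\mathcal L_{X_i}^2$ to
  $\Omega^*_\tang(M)$. We put $\Box:=\Delta_\tang+\Theta$.
\end{defn}

Both operators commute with~$d_\tang$, and they induce the same
endomorphism of $\bar H^*_\tang(M)$. By Cartan's formula this
endomorphism depends only on the transversal metric. The principal
symbol of~$\Box$ is~$|\xi|^2$, so $\Box$ is elliptic on~$M$. Fix a
metric connection in~$\tang M$ and let $\Delta=\nabla^*\nabla$ be its
Bochner Laplacian on tangential forms. Then $\Box-\Delta$ has order at
most one.

\begin{proof}[Proof of Proposition~\ref{prop:spectrum}]
  The operator~$\Box$ has compact resolvent. An eigenform~$\alpha$ of
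  norm one with eigenvalue~$\mu$ satisfies
  $\bigl|\mu-\|\nabla\alpha\|^2\bigr|\le C(1+\|\nabla\alpha\|)$, which
  gives~\eqref{eq:parabola}. The Riesz projection at~$\mu$ is a
  smoothing operator commuting with~$d_\tang$. It splits
  $\Omega^*_\tang(M)$ into a finite dimensional subcomplex~$E_\mu$ and
  a subcomplex on which $\Box-\mu$ is a topological automorphism. Thus
  the generalized eigenspace of~$\mu$ in $\bar H^k_\tang(M)$ is
  $H^k(E_\mu)$.

  Density follows by the argument of Keldysh and Agmon. Extend a
  continuous linear form on $\bar H^k_\tang(M)$ which kills all
  $H^k(E_\mu)$ to a current~$S$, and let $\alpha$ be smooth and closed.
  Then $F(z)=\langle S,(\Box-z)^{-1}\alpha\rangle$ has no poles. It
  has finite order, since the resolvent lies in a Schatten class, and
  it is $O(|z|^{-1})$ outside any sector around the positive axis. By
  the Phragm\'en--Lindel\"of principle $F=0$. Hence
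  $\langle S,\alpha\rangle=-\lim_{z\to-\infty}zF(z)=0$.
\end{proof}

\begin{lem}
  \label{lem:lidskii}
  In degree~$k$ one has, with $\|\cdot\|_1$ denoting the trace norm,
  \begin{displaymath}
    \sum_\mu m_k(\mu)e^{-t\mu}=\Tr(\Pi e^{-t\Box}\Pi),\qquad
    \sum_\mu m_k(\mu)|e^{-t\mu}|\le\|\Pi e^{-t\Box}\Pi\|_1 .
  \end{displaymath}
\end{lem}

\begin{proof}
  The smoothing operator $e^{-t\Box}$ preserves $\ker P_\delta$ and
  $\im P_d$. Its resolvent does so too, because the resolvent set is
  connected. The operator induced on
  $\ker P_\delta/\im P_d\cong\im\Pi$ is $\Pi e^{-t\Box}\Pi$, and its
  Riesz projections are induced by those of~$e^{-t\Box}$. So its
  generalized eigenspace at $z\ne0$ is the sum of the $H^k(E_\mu)$ with
  $e^{-t\mu}=z$. Apply Lidskii's theorem and Weyl's inequality.
\end{proof}

\section{Tangential Kernels}
\label{sec:kernels}

From now on we disregard the null set of leaves with holonomy.

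\begin{defn}
  A \emph{tangential kernel} is a Borel family of homomorphisms
  $a(x,x')$ between the fibers of $\bigwedge\tang M^*$, defined for $x$
  and~$x'$ on a common leaf, with the following properties. It is
  smooth along the leaves, each of its leafwise derivatives is bounded,
  and it vanishes when the leafwise distance of $x$ and~$x'$ exceeds
  some constant.
\end{defn}

Integration along the leaves makes the tangential kernels a
$*$-algebra. Since the transversal volume is invariant, the measure
$\int_M\int_{L_x}-\:dx'\,dx$ is symmetric, where $L_x$ is the leaf
through~$x$. By Schur's test the algebra acts by bounded operators on
the $L^2$-forms on~$M$. Let $\Ker$ be the Hilbert space of all
measurable kernels with
\begin{displaymath}
  \|a\|_\Ker^2:=\int_M\int_{L_{x'}}|a(x,x')|^2\:dx\,dx'<\infty .
\end{displaymath}
Tangential kernels are dense in~$\Ker$, and $\|\pi_k\|_\Ker^2=\beta_k$.

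\begin{exmp}
  \label{exmp:au}
  Choose an even function~$\varphi$ with $0\le\varphi\le1$,
  $\varphi(0)=1$ and $\hat\varphi\in C^\infty_c(\R)$. For $u\ge1$ put
  $a_u:=\varphi(uD)$. By~\cite{Roe} this operator is given by a smooth
  compactly supported kernel on the holonomy groupoid, which on each
  leaf is the kernel of the same function of the leafwise operator. So
  $a_u$ is a tangential kernel. It preserves degree and smoothness,
  commutes with $d_\tang$, $P_d$ and~$P_\delta$, and satisfies
  $a_u\Pi=\Pi$. By the spectral theorem on the leaves and dominated
  convergence, its degree~$k$ part tends to~$\pi_k$ in~$\Ker$ as
  $u\to\infty$.
\end{exmp}

For a bounded operator~$T$ on $L^2$-forms and $t>0$ we write
\begin{displaymath}
  |T|_t:=(4\pi t)^{q/4}\,\|Te^{-t\Delta/2}\|_\HS ,
\end{displaymath}
with the Hilbert--Schmidt norm on the right. Note that
$|ST|_t\le\|S\|\,|T|_t$.

\begin{lem}
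  \label{lem:heat}
  Let $a$ be a tangential kernel and let $t\to0$.
  \begin{enumerate}
  \item[(i)] One has $|a|_t\to\|a\|_\Ker$.
  \item[(ii)] Let $T$ be self-adjoint and of the form $aS$ with $S$
    bounded. Then $\|Te^{-t\Box}T\|_1=O(t^{-q/2})$ and
    \begin{displaymath}
      (4\pi t)^{q/2}\Tr(Te^{-t\Box}T)=|T|_t^2+O(t^{1/2}).
    \end{displaymath}
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $r$ denote the distance in~$M$. By~\cite[Chapter~2]{BGV} the heat
  kernel of each of $\Delta$, $\Box$ and~$\Box^*$ has the form
  \begin{equation}
    \label{eq:heat}
    (4\pi t)^{-\dim M/2}e^{-r^2/4t}\bigl(1+O(r)+O(t)\bigr)+O(t),
  \end{equation}
  where nearby fibers are identified by parallel transport.

  (i) Put $b=a^*a$ and let $h_t$ be the heat kernel of~$\Delta$. Then
  \begin{displaymath}
    |a|_t^2=\int_M(4\pi t)^{q/2}\int_{L_x}\tr\bigl(b(x,x')h_t(x',x)\bigr)\:dx'\,dx .
  \end{displaymath}
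  The inner integral extends over a bounded number of plaques, each of
  which contributes $O(t^{-q/2})$. For fixed~$x$, a compact subset
  of~$L_x$ not containing~$x$ has positive distance from~$x$ in~$M$.
  So only a small leafwise neighborhood of~$x$ matters, and there
  $(4\pi t)^{q/2}h_t$ is an approximate identity. By dominated
  convergence the limit is $\int_M\tr b(x,x)\,dx=\|a\|^2_\Ker$.

  (ii) Let $G_t$ be $e^{-t\Box/2}-e^{-t\Delta/2}$ or its adjoint.
  By~\eqref{eq:heat} its kernel is
  $O(t^{(1-\dim M)/2}e^{-cr^2/t})+O(t)$ for some $c>0$. Hence the
  kernel of~$G_ta$ at $(x,x')$ is bounded by $O(t)$ plus a bounded
  number of terms
  \begin{displaymath}
    C\,t^{(1-q)/2}\exp\bigl(-c'\dist(x,\mathcal P)^2/t\bigr),
  \end{displaymath}
  where $\mathcal P$ is a plaque depending on~$x'$. Integrating the
  square gives $\|G_tT\|_\HS=O(t^{1/2-q/4})$. By~(i) we have
  $\|e^{-t\Delta/2}T\|_\HS=O(t^{-q/4})$. Both claims now follow from
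  $Te^{-t\Box}T=(e^{-t\Box^*/2}T)^*(e^{-t\Box/2}T)$.
\end{proof}

\begin{prop}
  \label{prop:theta}
  In degree~$k$ one has $\theta_k(t)=|\Pi|_t^2+O(t^{1/2})$.
\end{prop}

\begin{proof}
  By~\eqref{eq:parabola} we have
  $|e^{-t\mu}-e^{-t\re\mu}|\le Ct^{1/2}|e^{-t\mu/2}|$ for $t\le1$.
  Combine Lemma~\ref{lem:lidskii} with Lemma~\ref{lem:heat}(ii) for
  $T=\Pi=a_1\Pi$.
\end{proof}

\section{The Defect}
\label{sec:defect}

The operators~$a_u$ converge to~$\Pi$ on~$M$ and to~$\pi_k$ on the
leaves. The difficulty is to interchange this limit with $t\to0$. We
isolate it as follows.

\begin{defn}
  The \emph{defect} of a tangential kernel~$a$ is
  \begin{displaymath}
    \df(a):=\limsup_{t\to0}|P_\delta\,a|_t .
  \end{displaymath}
\end{defn}

This is a seminorm, and $\df(a)\le\|a\|_\Ker$ by
Lemma~\ref{lem:heat}(i). We extend it to~$\Ker$ by continuity and put
$\kappa_k:=\df(\pi_k)^2$.

\begin{lem}
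  \label{lem:rank}
  Let $T$ be a smoothing operator which preserves degree and commutes
  with~$d_\tang$. Then the trace of~$TP_d$ in degree $k+1$ equals the
  trace of~$TP_\delta$ in degree~$k$.
\end{lem}

\begin{proof}
  The operator $U_r=\int_0^r\delta_\tang e^{-s\Delta_\tang}\,ds$ is
  $L^2$-bounded, and it preserves smooth forms by~\cite{Roe}. On these,
  $d_\tang U_r=(1-e^{-r\Delta_\tang})P_d$ and
  $U_rd_\tang=(1-e^{-r\Delta_\tang})P_\delta$. Since
  $T'=Td_\tang=d_\tang T$ is of trace class, $\Tr(T'U_r)=\Tr(U_rT')$.
  Let $r\to\infty$.
\end{proof}

\begin{prop}
  \label{prop:defect}
  One has $\kappa_k\le\min(\beta_k,\beta_{k+1})$ and
  \begin{displaymath}
    \beta_k-\kappa_{k-1}-\kappa_k\le\liminf_{t\to0}\theta_k(t)\le\limsup_{t\to0}\theta_k(t)\le\beta_k .
  \end{displaymath}
  In particular, Theorem~\ref{thm:bounds} holds.
\end{prop}

\begin{proof}
  Write $a_u^k$ for the degree~$k$ part of~$a_u$. Apply
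  Lemma~\ref{lem:rank} to $a_ue^{-t\Box}a_u$, and
  Lemma~\ref{lem:heat}(ii) to $a_uP_d$ and~$a_uP_\delta$. This gives
  \begin{equation}
    \label{eq:shift}
    |P_d\,a_u^{k+1}|_t^2=|P_\delta\,a_u^k|_t^2+O(t^{1/2}).
  \end{equation}
  Hence $\df(a_u^k)$ is at most $\|a_u^{k+1}\|_\Ker$ and at most
  $\|a_u^k\|_\Ker$. The first claim follows as $u\to\infty$. In
  degree~$k$, orthogonality gives
  \begin{displaymath}
    |\Pi|_t^2=|a_u^k|_t^2-|P_d\,a^k_u|_t^2-|P_\delta\,a^k_u|_t^2 .
  \end{displaymath}
  Use~\eqref{eq:shift}, Lemma~\ref{lem:heat}(i) and
  Proposition~\ref{prop:theta}, and let first $t\to0$ and then
  $u\to\infty$.
\end{proof}

To prove $\kappa_k=0$ we have to produce many forms on~$M$ which are
exactly closed, starting from closed square integrable forms on the
leaves. The next two sections provide the means.

\section{Group Rings of Compact Groups}
\label{sec:compact}

Let $K$ be a simply connected compact Lie group of dimension~$m>0$ and
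let $\Delta_K$ be a bi-invariant Laplacian. The group ring of~$K$,
considered as an abstract group, acts on $L^2(K)$ by right
translations.

Let $\mathbf G$ be the split $\Q$-form of the complexification of~$K$.
Embed it into $\mathrm{SL}_r$ by the sum of its fundamental
representations. Let $\Pol_\nu\subset L^2(K)$ be the space of
polynomials of degree at most~$\nu$ in the matrix entries. It is
bi-invariant and defined over~$\Q$, and for large~$\nu$ its dimension
is a polynomial of degree~$m$ in~$\nu$. By the formula for the Casimir
eigenvalue, $\Pol_\nu$ contains all eigenfunctions of~$\Delta_K$ with
eigenvalue at most~$\lambda$ as soon as $\nu\ge C\lambda^{1/2}$.

\begin{lem}
  \label{lem:character}
  For $\gamma\in K\setminus\{e\}$ one has
  $\Tr(\gamma\mid\Pol_\nu)=o(\nu^m)$.
\end{lem}

\begin{proof}
  Let $p_\nu$ be the orthogonal projection onto~$\Pol_\nu$.
  Multiplication by $\chi\in\Pol_l$ maps $\Pol_{\nu-l}$
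  into~$\Pol_\nu$, so $\|(1-p_\nu)\chi p_\nu\|_\HS^2=o(\nu^m)$. By
  uniform approximation this holds for all continuous~$\chi$. Choose
  finitely many real continuous functions~$\chi_i$ with
  $\sum\chi_i^2=1$, whose supports are so small that the operators
  $\chi_i\gamma\chi_i$ vanish. Then
  \begin{displaymath}
    \Tr(p_\nu\gamma)=\sum_i\Tr(p_\nu\chi_i^2\gamma p_\nu)
    =\sum_i\Tr(p_\nu\chi_i\gamma\chi_ip_\nu)+o(\nu^m)=o(\nu^m).\qedhere
  \end{displaymath}
\end{proof}

The next lemma uses three known results.
\begin{enumerate}
\item[(I)] A finitely generated field of characteristic zero embeds
  into~$\Q_\ell$, for infinitely many primes~$\ell$, in such a way that
  finitely many given elements become integral~\cite{Cas}.
\item[(II)] Let $A$ be a matrix over the complex group ring of a
  group~$\Gamma$, and let $\Gamma_j$ be a decreasing chain of normal
  subgroups of finite index with trivial intersection. Then the nullity
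  of~$A$ on $\C[\Gamma/\Gamma_j]$, divided by $[\Gamma:\Gamma_j]$,
  converges to the von Neumann dimension $\dim_\Gamma\ker A$ of its
  kernel in the regular representation~\cite{Luck,Jai}.
\item[(III)] Let $\ell$ be odd and let
  $\mathfrak h\subset\ell M_r(\Z_\ell)$ be a lattice with basis
  $X_1,\dots,X_m$ and $[\mathfrak h,\mathfrak h]\subset\ell\mathfrak h$.
  Then $H=\exp\mathfrak h$ is a uniform pro-$\ell$ group. The normal
  subgroup $H_j=\exp(\ell^j\mathfrak h)$ has index~$\ell^{jm}$ and is
  topologically generated by the $\exp(\ell^jX_i)$. The completed group
  ring $\Z_\ell[[H]]$ is a Noetherian domain. The filtration of
  $\F_\ell[[H]]$ by powers of the augmentation ideal is separated, and
  its graded ring is the polynomial ring in the classes~$x_i$ of
  $\exp X_i-1$. See~\cite[Chapters~4, 7 and~9]{DDMS}.
\end{enumerate}

\begin{lem}
  \label{lem:nullity}
  Let $\Gamma\subset K$ be a finitely generated group and let
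  $F\subset\C$ be a finitely generated field. There is a subgroup
  $\Gamma_0\subset\Gamma$ of finite index such that every matrix~$A$
  over $F[\Gamma_0]$, with $n$~columns, satisfies
  \begin{displaymath}
    \lim_{\nu\to\infty}\frac{\dim\ker(A\mid\Pol_\nu^n)}{\dim\Pol_\nu}=\dim_{\Gamma_0}\ker A .
  \end{displaymath}
\end{lem}

\begin{proof}
  Enlarge~$F$ so that $\Gamma\subset\mathbf G(F)$. By~(I) we may embed
  $F$ into~$\Q_\ell$, with $\ell$ odd, so that
  $\Gamma\subset\mathrm{SL}_r(\Z_\ell)$. Nullities can then be computed
  over~$\Q_\ell$. As $\mathbf G$ is split semisimple, its Lie algebra
  over~$\Q_\ell$ has a basis $X_1,\dots,X_m$ of nilpotent matrices.
  After multiplication by a power of~$\ell$, this basis is as in~(III).
  The group~$H$ is open in $\mathbf G(\Q_\ell)$, so
  $\Gamma_0:=\Gamma\cap H$ has finite index in~$\Gamma$. After scaling,
  $A$ is a matrix over $\Lambda:=\Z_\ell[[H]]$.

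  We compare two sequences of spaces~$V$ of continuous functions
  $H\to\Q_\ell$, on which $\Lambda$ acts by right translations. The
  first consists of the spaces of all functions on~$H/H_j$. The second
  consists of the spaces $\Pol_\nu(\Q_\ell)$, restricted to the Zariski
  dense subgroup~$H$. Let $V^\circ\subset V$ be the lattice of
  $\Z_\ell$-valued functions. Then $V^\circ/\ell V^\circ$ is a space of
  functions $H\to\F_\ell$ of dimension $\dim V$.

  \emph{Step 1. These functions factor through $H/H_j$ for some~$j$
    with $\ell^{jm}=O(\dim V)$.} This is clear for the first sequence.
  For the second let $j$ be minimal with $\ell^j>r\nu$. Let
  $f\in V^\circ$ and $h\in H$. Since $X_i$ is nilpotent,
  $s\mapsto f(h\exp sX_i)$ is a polynomial of degree less
  than~$\ell^j$. It is integral on~$\Z_\ell$, hence a
  $\Z_\ell$-combination of the $\binom sl$ with $l<\ell^j$. By Lucas'
  theorem these have period~$\ell^j$ modulo~$\ell$. So $f\bmod\ell$ is
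  right invariant under each $\exp(\ell^jX_i)$, and therefore
  under~$H_j$.

  \emph{Step 2. Every nonzero $a\in\Lambda$ has nullity $o(\dim V)$
    on~$V$.} We may assume that the image~$\bar a$ of~$a$ in
  $\F_\ell[[H]]$ is nonzero. By Step~1 the nullity is at most that
  of~$\bar a$ on $\F_\ell[H/H_j]$, which equals the dimension of the
  cokernel. This cokernel is the quotient of $\F_\ell[[H]]$ by a right
  ideal containing~$\bar a$ and all $(\exp X_i-1)^{\ell^j}$. Its
  dimension is thus at most
  \begin{displaymath}
    \dim\F_\ell[x_1,\dots,x_m]/(\gr\bar a,x_1^{\ell^j},\dots,x_m^{\ell^j})=O(\ell^{j(m-1)}).
  \end{displaymath}

  \emph{Step 3.} Being a Noetherian domain, $\Lambda$ has a skew field
  of fractions. Let $\varrho$ be the rank of~$A$ over it. By clearing
  denominators we find matrices $B$ and~$B'$ over~$\Lambda$ with the
  following properties. The product of some $\varrho\times\varrho$
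  submatrix of~$A$ with~$B$ is diagonal with nonzero diagonal entries.
  The matrix~$B'$ has $n-\varrho$ columns, satisfies $AB'=0$, and has
  $n-\varrho$ rows forming such a diagonal matrix. By Step~2 the
  nullity of~$A$ on~$V^n$ is therefore $(n-\varrho+o(1))\dim V$, for
  both sequences. In the first sequence $V$ is a multiple of the
  regular representation of $\Gamma_0/(\Gamma_0\cap H_j)$. So (II)
  gives $n-\varrho=\dim_{\Gamma_0}\ker A$.
\end{proof}

\begin{prop}
  \label{prop:compact}
  Let $A$ be a matrix with $n$~columns over the complex group ring
  of~$K$. Let $c>0$ be at least the square of the sum of the absolute
  values of all its coefficients. Put $Z_j=(1-A^*A/c)^j$ and let $Z$ be
  the orthogonal projection of $L^2(K)^n$ onto $\ker A$. Then
  \begin{displaymath}
    \lim_{j\to\infty}\limsup_{t\to0}\;t^{m/2}\bigl\|(Z_j-Z)(1+t\Delta_K)^{-m}\bigr\|_\HS^2=0 .
  \end{displaymath}
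\end{prop}

\begin{proof}
  The nonnegative operator $(Z_j-Z)^2=Z_{2j}-Z$ commutes
  with~$\Delta_K$. Let $D_j(\nu)$ be its trace on~$\Pol_\nu^n$. Summing
  by parts over the spectrum of~$\Delta_K$, we see that the
  $\limsup$ is at most a constant times
  $\limsup_\nu D_j(\nu)/\dim\Pol_\nu$.

  Choose $\Gamma$ and~$F$ such that $A$ is a matrix over~$F[\Gamma]$,
  and let $\Gamma_0$ be as in Lemma~\ref{lem:nullity}. The unitary
  representation of~$\Gamma$ induced from $\Pol_\nu|_{\Gamma_0}$
  contains~$\Pol_\nu$. On it, $A$ acts as a matrix~$A'$ over
  $F[\Gamma_0]$ which does not depend on~$\nu$. Replacing $A$ by~$A'$
  can only increase~$D_j(\nu)$. After this replacement,
  Lemmas~\ref{lem:character} and~\ref{lem:nullity} show that
  $D_j(\nu)/\dim\Pol_\nu$ converges to
  \begin{displaymath}
    \Tr_{\Gamma_0}(1-A'^*A'/c)^{2j}-\dim_{\Gamma_0}\ker A',
  \end{displaymath}
  where $\Tr_{\Gamma_0}$ is the von Neumann trace. This tends to zero
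  as $j\to\infty$.
\end{proof}

The proposition also holds for the trivial group, with $m=0$, since
$A$ is then a complex matrix.

\section{A Combinatorial Model}
\label{sec:model}

In this section we assume (a) or~(b). In case~(b) write the Lie algebra
as $\mathfrak s\oplus\mathfrak k$ with $\mathfrak s$ solvable and
$\mathfrak k$ compact semisimple, and write
$\omega=\omega_{\mathfrak s}+\omega_{\mathfrak k}$. Let $\tang'$ be the
foliation $\ker\omega_{\mathfrak s}$ and let $K$ be the simply
connected group of~$\mathfrak k$. In case~(a) let $\tang'$ be the given
foliation and let $K$ be trivial. In both cases $\tang'$ is a
Riemannian foliation with solvable structural Lie algebra. Its
codimension~$s$ satisfies $s+m=q$, where $m=\dim K$.

Foliate $M\times K$ by the graphs of the maps~$g$ from plaques
of~$\tang'$ to~$K$ with $g^{-1}dg=\omega_{\mathfrak k}$. Each
leaf~$\tilde L$ of this foliation covers a leaf of~$\tang'$. Lift the
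left invariant vector fields of~$K$ to vector fields on the compact
manifold $M\times K$ which are tangent to the leaves. Their flows show
that $\tilde L\to K$ is a fiber bundle, trivialized over small balls by
diffeomorphisms which, like their inverses, have bounded derivatives.
Since $K$ is simply connected the fibers are connected. So the fiber
over~$e$ is a leaf~$L$ of the given foliation of $M=M\times\{e\}$.
Loops of bounded length in~$K$ have uniformly Lipschitz contractions.
Lifting these, we see that points of~$L$ at bounded distance
in~$\tilde L$ are at bounded distance in~$L$.

Fix a small $\epsilon_0>0$. Let $Y$ be a disjoint union of finitely
many small discs transversal to~$\tang'$ which is $\epsilon_0$-dense
in every leaf of~$\tang'$. Then $Y\times K$ is a transversal for the
foliation of $M\times K$. The product of the transversal volume on~$Y$
and a Haar measure on~$K$ is holonomy invariant, and for a suitable
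normalization it induces the transversal volume of the given foliation.

Cover each leaf of~$\tang'$ by the convex balls of
radius~$3\epsilon_0$ around its points in~$Y$. Order the vertices of
each simplex of the nerve by a Borel linear order on~$Y$. Recall that
$H^*(K,\C)$ is the exterior algebra on bi-invariant forms~$\eta_i$ of
odd degrees at least three. Introduce commuting variables~$\xi_i$ of
degree $\deg\eta_i-1$. Let $\Sigma^k$ be the set of pairs consisting of
a simplex of a nerve and a monomial in the~$\xi_i$, of total
degree~$k$. The first vertex defines a map $\Sigma^k\to Y$ with fibers
of bounded cardinality, and hence a finite measure on~$\Sigma^k$. The
lifts of these pairs to the leaves~$\tilde L$ are indexed by
$\Sigma^k\times K$. A \emph{$k$-cochain on~$\tilde L$} is a function on
the set of those lifts which lie on~$\tilde L$.

\begin{prop}
  \label{prop:model}
  There are operators~$A$ from $k$-cochains to $(k+1)$-cochains
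  on~$\tilde L$ and $W$ from $k$-cochains on~$\tilde L$ to smooth
  $k$-forms on~$L$ with the following properties.
  \begin{enumerate}
  \item[(i)] Their kernels are Borel, have bounded propagation and are
    bounded, in the case of~$W$ together with each leafwise derivative.
  \item[(ii)] One has
    $(Ac)(\sigma',g)=\sum_{\sigma,\gamma}A(\sigma',\sigma,\gamma)\,c(\sigma,g\gamma)$
    with a bounded number of terms, the coefficients being independent
    of $g\in K$.
  \item[(iii)] If $c$ is any cochain with $Ac=0$, then $Wc$ is closed.
  \item[(iv)] Every square integrable harmonic $k$-form on~$L$ is an
    $L^2$-limit of forms $Wc+d\alpha$, where $c$ is square summable,
    $Ac=0$, and $\alpha$ is smooth with compact support.
  \end{enumerate}
\end{prop}

\begin{proof}
  For $N=\tilde L$ or $N=L$ let $\Sob(N)$ be the complex of forms all of
  whose covariant derivatives are square integrable. By bounded geometry
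  this means that the $C^l$-norms on the balls of a uniform cover are
  square summable for each~$l$.

  \emph{Step 1.} Consider the \v Cech--de~Rham double complex of our
  cover~\cite[\S\S8,\,9]{BT}. Contract it in one direction by a partition
  of unity built from the distance functions. Contract it in the other
  direction by geodesic cones over a Borel choice of points in the
  convex intersections. This yields mutually inverse homotopy
  equivalences~$W_0$ from simplicial cochains to forms and~$R$ in the
  opposite direction, and a homotopy~$h$ with $W_0R=1+dh+hd$. All maps
  and homotopies are given by local formulas with uniform
  $C^l$-bounds. They are defined on the leaves of~$\tang'$ and lift
  to~$\tilde L$. In particular, $W_0$ is a homotopy equivalence from
  the square summable cochains to~$\Sob(\tilde L)$.

  \emph{Step 2.} Adjoin the variables~$\xi_i$. The pull back
  of~$\eta_i$ to~$\tilde L$ is a polynomial in~$\omega_{\mathfrak k}$,
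  so it descends to a closed form on~$M$. The operator
  $\psi=\sum_i\eta_i\wedge\partial/\partial\xi_i$ satisfies
  $(d+\psi)^2=0$ and lowers the polynomial degree in~$\xi$. Put
  \begin{displaymath}
    \Xi=\sum_{l\ge0}(\psi h)^l\psi,\qquad
    A=d+R\,\Xi\,W_0,\qquad \tilde W=W_0+h\,\Xi\,W_0 ,
  \end{displaymath}
  where $d$ also denotes the simplicial coboundary. The sum is finite
  in each degree. From $(d+\psi)^2=0$ one gets
  $\Xi W_0R\,\Xi+d\,\Xi+\Xi\,d=0$, and hence $A^2=0$ and
  $(d+\psi)\tilde W=\tilde WA$. This is the homological perturbation
  lemma, cf.~\cite{Cra}. On the graded pieces of the filtration by
  polynomial degree, $\tilde W$ induces~$W_0$. So $\tilde W$ is a
  quasi-isomorphism from the square summable cochains to
  $(\Sob(\tilde L)[\xi],d+\psi)$.

  The $\eta_i$ vanish on~$L$. Therefore setting $\xi=0$ and restricting
  to~$L$ is a chain map
  \begin{equation}
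    \label{eq:restrict}
    \Sob(\tilde L)[\xi]\to\Sob(L).
  \end{equation}
  Let $W$ be $\tilde W$ followed by this restriction. Since all formulas
  are local and are lifted from the leaves of~$\tang'$, the properties
  (i), (ii) and~(iii) hold.

  \emph{Step 3. The map~\eqref{eq:restrict} is a quasi-isomorphism.}
  This is a square integrable version of the Eilenberg--Moore theorem.
  For open $U\subset K$ let $\mathscr L(U)$ consist of the forms on the
  preimage of~$U$ in~$\tilde L$ whose product with each function in
  $C_c^\infty(U)$ lies in~$\Sob(\tilde L)$. This is a bounded complex of
  fine sheaves, and it is a module over the de~Rham complex~$\Omega_K$.
  Let $U$ be a small ball and $g\in U$. By the bounded trivialization
  and the Poincar\'e homotopy, restriction from $\mathscr L(U)$ to the
  complex~$\Sob$ of the fiber over~$g$ is a homotopy equivalence. So the
  cohomology sheaves of~$\mathscr L$ are locally constant, hence
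  constant, and $\mathscr L_e\to\Sob(L)$ is a quasi-isomorphism.

  Let $\mathscr E=(\Omega_K[\xi],d+\psi)$. Its complex of global
  sections is quasi-isomorphic to the Koszul complex
  $\bigwedge(\eta)\otimes\C[\xi]$, whose cohomology is~$\C$. For a
  bounded complex~$\mathscr M$ of sheaves of vector spaces, the
  augmentation $\mathscr E_e\to\C$ gives a natural map
  \begin{displaymath}
    \mathbb H^*(K,\mathscr M\otimes_\C\mathscr E)\to H^*(\mathscr M_e).
  \end{displaymath}
  It is bijective for constant sheaves, because cohomology on the
  compact space~$K$ commutes with direct sums. By truncation and the
  five lemma it is bijective for $\mathscr M=\mathscr L$. Finally, the
  multiplication $\mathscr L\otimes_\C\mathscr E\to\mathscr L[\xi]$ is a
  quasi-isomorphism of complexes of sheaves. Indeed, on the graded
  pieces for the polynomial degree it is left inverse to the
  quasi-isomorphism $\mathscr L\to\mathscr L\otimes_\C\Omega_K$. This
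  proves the claim.

  Square integrable harmonic forms lie in~$\Sob(L)$ by elliptic
  regularity. By Steps 2 and~3 each of them equals $Wc+d\alpha$ with
  $c$ as in~(iv) and $\alpha\in\Sob(L)$. Cutting off~$\alpha$
  gives~(iv).
\end{proof}

We now use solvability. Let $\mathcal R$ be the measure preserving
equivalence relation which the leaves of~$\tang'$ induce on~$Y$.

\begin{lem}
  \label{lem:hyperfinite}
  Up to a null set, $\mathcal R$ is an increasing union of Borel
  equivalence relations~$\mathcal R_i$ with finite classes.
\end{lem}

\begin{proof}
  By~\cite{Mol} the leaf closures in the frame bundle of~$\tang'$ are
  the fibers of a locally trivial fibration of foliated manifolds. The
  fiber is a Lie foliation whose holonomy group is countable and, by
  assumption, solvable. Locally over the base, the leaf relation of the
  frame bundle is thus a restriction of the orbit relation of a
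  countable solvable group. So it is amenable. A leaf of the frame
  bundle over a leaf without holonomy projects bijectively onto it.
  Averaging Reiter functions over~$\mathrm O(s)$ therefore shows that
  $\mathcal R$ is amenable. Now apply the theorem of Connes, Feldman
  and Weiss~\cite{CFW}.
\end{proof}

We call the classes of the~$\mathcal R_i$ \emph{tiles}. An element
of~$\Sigma^k$ lies \emph{over} a tile if its first vertex belongs to
it.

\begin{lem}
  \label{lem:tiles}
  For almost every~$\tilde L$, the space of square summable solutions
  of $Ac=0$ is the closed span of those which are supported over a
  single tile.
\end{lem}

\begin{proof}
  Let $E$ be a measurable field of closed subspaces of the square
  summable $k$-cochains. Its dimension $\dim E$ in the sense
  of~\cite{Con} is the integral over $\Sigma^k\times K$ of the diagonal
  of its projection. This is a finite, faithful von Neumann dimension.

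  Let $r$ exceed twice the propagation of~$A$, measured between first
  vertices. Let $\partial_i\subset\Sigma^k$ consist of the elements
  whose first vertex is within leafwise distance~$r$ of a point of~$Y$
  in another class of~$\mathcal R_i$. The measure of~$\partial_i$ tends
  to zero. Let $E_i\subset\ker A$ be the field of solutions vanishing
  on $\partial_i\times K$. Its codimension is at most the measure of
  $\partial_i\times K$, so the~$E_i$ span a dense subspace of $\ker A$
  almost everywhere. For $c\in E_i$, each value of~$Ac$ involves nonzero
  values of~$c$ over at most one class of~$\mathcal R_i$. Hence the
  part of~$c$ over each class is again a solution.
\end{proof}

\section{Weyl Law}
\label{sec:weyl}

\begin{thm}
  \label{thm:nodefect}
  In the cases {\rm(a)} and~{\rm(b)} one has $\kappa_k=0$ for all~$k$.
\end{thm}

\begin{proof}
  We consider kernels from $k$-forms to $k$-forms. Those of defect zero
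  form a closed subspace $\Ker_0\subset\Ker$, and we must show that
  $\pi_k\in\Ker_0$.

  \emph{Step 1.} Divide the tiles into countably many Borel families of
  the following kind. The tiles of a family are classes of
  one~$\mathcal R_i$. They are parametrized by their least points~$y$,
  which run through a Borel subset~$B$ of one disc
  $Y_0\subset\R^s$ of~$Y$. Their diameters are bounded, and the same
  number~$n$ of elements of~$\Sigma^k$ lies over each of them.

  Fix one family. Transport along a Borel choice of shortest paths
  to~$y$ identifies the cochains over these tiles with $\C^n$-valued
  functions on $\tilde L\cap(B\times K)$. By
  Proposition~\ref{prop:model}(ii), the restriction of~$A$ to the
  cochains over the tile of~$y$ is a matrix~$A_y$ over the group ring
  of~$K$. The constant~$c$ of Proposition~\ref{prop:compact} can be
  chosen independently of~$y$. We obtain operators $Z_j(y)$ and~$Z(y)$,
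  and from these decomposable operators $Z_j$ and~$Z$ on
  $L^2(\R^s\times K)^n$, taken to be zero outside $B\times K$.

  By Schur's test, $W$ is a bounded operator from $L^2(B\times K)^n$ to
  the $L^2$-forms on~$M$. A function in the image of~$Z$ restricts to a
  solution of $Ac=0$ on almost every~$\tilde L$. By
  Proposition~\ref{prop:model}(iii) its image under~$W$ is closed on
  almost every leaf. Thus
  \begin{equation}
    \label{eq:closed}
    P_\delta\,WZ=0 .
  \end{equation}
  The~$Z_j$ also act on the square summable functions on
  $\tilde L\cap(B\times K)$. There they converge strongly to a
  projection~$Z^{\tilde L}$. Its image is the closed span of the
  solutions of $Ac=0$ which are supported over one tile of the family.

  \emph{Step 2.} Take a foliated chart of~$M$ with leaf coordinate~$x$
  and transversal coordinate~$z$. Let $\zeta$ be a holonomy
  diffeomorphism of the foliation of $M\times K$, from the local
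  transversal of the chart onto an open subset of $Y_0\times K$. Let
  $v$ be a smooth compactly supported section of
  $\operatorname{Hom}(\bigwedge^k\tang M^*,\C^n)$ on the chart. Define
  an operator from $k$-forms to functions on $\R^s\times K$ by
  \begin{displaymath}
    (V\alpha)(\zeta(z)):=\int v(x,z)\,\alpha(x,z)\:dx ,
  \end{displaymath}
  extended by zero. Then $b_j:=WZ_jV$ is a tangential kernel. Its
  column at a point $x'=(x,z)$ is $WZ_j\bigl(v(x')\delta_{\zeta(z)}\bigr)$.
  By dominated convergence $b_j$ converges in~$\Ker$ to the kernel~$b$
  with columns
  \begin{equation}
    \label{eq:column}
    WZ^{\tilde L}\bigl(v(x')\delta_{\zeta(z)}\bigr).
  \end{equation}

  We claim that $b\in\Ker_0$. Put
  $J_t=(1+t\Delta_{\R^s})^{-s}(1+t\Delta_K)^{-m}$. For every $l\ge0$
  the operator~$V$ is bounded between the Sobolev spaces of order~$l$.
  Hence $J_t^{-1}Ve^{-t\Delta/2}$ is bounded on~$L^2$, uniformly for
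  $t\le1$. Together with~\eqref{eq:closed} and $q=s+m$ this gives
  \begin{align*}
    |P_\delta\,b_j|_t^2
    &\le C\,t^{q/2}\,\|(Z_j-Z)J_t\|_\HS^2\\
    &=C'\int_Bt^{m/2}\bigl\|(Z_j(y)-Z(y))(1+t\Delta_K)^{-m}\bigr\|_\HS^2\:dy ,
  \end{align*}
  with constants independent of $j$ and~$t$. The integrand is bounded
  uniformly in $j$, $y$ and $t\le1$. By Fatou's lemma,
  Proposition~\ref{prop:compact} and dominated convergence,
  $\df(b_j)\to0$. This proves the claim.

  \emph{Step 3.} Let $w\in\Ker$ be orthogonal to~$\Ker_0$. For each
  tangential kernel~$a$ from $k$-forms to $(k-1)$-forms, the kernel
  $d_\tang a$ lies in~$\Ker_0$. So almost every column $w(\cdot,x')$ is
  orthogonal to the differentials of all compactly supported forms
  on~$L_{x'}$.

  Moreover, $w$ is orthogonal to all kernels with
  columns~\eqref{eq:column}. Here $v$ is arbitrary, and countably many
  maps~$\zeta$ suffice to join each~$x'$ to every point of $Y\times K$
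  on its leaf~$\tilde L$. By Lemma~\ref{lem:tiles}, almost every column
  of~$w$ is therefore orthogonal to~$Wc$ for all square summable
  solutions of $Ac=0$. By Proposition~\ref{prop:model}(iv) it is
  orthogonal to all square integrable harmonic $k$-forms. Hence
  $w\perp\pi_k$, and so $\pi_k\in\Ker_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
  In all three cases $\kappa_{k-1}=\kappa_k=0$, by
  Theorem~\ref{thm:nodefect} or by the first assertion of
  Proposition~\ref{prop:defect}. So $\theta_k(t)\to\beta_k$, and
  Karamata's Tauberian theorem gives the result.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:infinite} and~\ref{cor:flow}]
  If $\bar H^k_\tang(M)$ is finite dimensional, then $\theta_k(t)\to0$.
  This gives the first two assertions of
  Corollary~\ref{cor:infinite}. Any two leaves of a Lie foliation
  correspond under a bi-Lipschitz diffeomorphism~$\phi_g$, which
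  preserves reduced $L^2$-cohomology. So a nonzero square integrable
  harmonic $k$-form on one leaf implies $\beta_k>0$.

  For Corollary~\ref{cor:flow} choose the metric such that the
  generating vector field~$X$ is a unit normal field. This metric is
  bundle-like, condition~(a) holds, and $\Theta=-\mathcal L_X^2$. The
  generalized eigenspace of~$\mu$ is the sum of those of~$\mathcal L_X$
  for the~$\rho$ with $\rho^2=-\mu$. By~\eqref{eq:parabola} the real
  parts of these~$\rho$ are bounded. Hence
  $\re\mu=(\imag\rho)^2+O(1)$, and Theorem~\ref{thm:weyl} applies with
  $\lambda=T^2+O(1)$.
\end{proof}

\begin{proof}[Proof of the limit formula in Theorem~\ref{thm:conjecture}]
  Choose the~$\phi_g$ to depend smoothly on~$g$ near~$e$, with $\phi_e$
  the identity, and put $R_\epsilon=\int_Gf_\epsilon(g)\,\phi_g^*\,dg$.
  Here $dg$ is the left Haar measure which induces the transversal
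  volume. We work in degree~$k$. By the definition in~\cite{AK3},
  \begin{displaymath}
    \langle\Tr^k_\dis,f_\epsilon\rangle=\Tr(R_\epsilon\Pi)
    =\Tr(R_\epsilon a_1a_u)-\Tr\bigl(R_\epsilon a_1(a_u-\Pi)\bigr).
  \end{displaymath}
  The kernel of $R_\epsilon a_1a_u$ at $(x,x)$ is a sum over those~$g$
  for which $\phi_g(x)$ lies on~$L_x$ within a bounded distance of~$x$.
  These~$g$ are conjugates, by elements of a compact set, of finitely
  many elements of the holonomy group. For small~$\epsilon$ only $g=e$
  contributes. So the first term equals
  $f(0)\int_M\tr(a_1a_u)(x,x)\,dx$, which tends to $\beta_kf(0)$ as
  $u\to\infty$.

  In foliated charts with transversal coordinates matched by holonomy,
  the kernel of~$R_\epsilon a_1$ is a finite sum of smooth functions of
  $\epsilon$, $x$, $x'$, $z$ and $(z'-z)/\epsilon$, compactly supported
  in the last variable. Hence
  $\|(1+\epsilon^2\Delta)^qR_\epsilon a_1\|_\HS=O(\epsilon^{q/2})$. The
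  square of the absolute value of the second term is therefore at most
  a constant, independent of~$u$, times
  \begin{displaymath}
    \epsilon^q\bigl\|(a_u-\Pi)(1+\epsilon^2\Delta)^{-q}\bigr\|_\HS^2
    =C\int_0^\infty r^{3q/2-1}e^{-r}\,|a_u-\Pi|^2_{r\epsilon^2}\:dr .
  \end{displaymath}
  Now $|a_u-\Pi|_t^2=|a_u|_t^2-|\Pi|_t^2$ is $O(1+t^{q/2})$, and it
  tends to $\|a_u\|_\Ker^2-\beta_k$ as $t\to0$, since
  $\theta_k(t)\to\beta_k$. Let first $\epsilon\to0$ and then
  $u\to\infty$.
\end{proof}

The two examples below complete the proof of
Theorem~\ref{thm:conjecture}. Both are suspensions of a homomorphism
with dense image from the fundamental group of a closed manifold~$B$ to
a compact connected Lie group of volume one. Such a suspension is a Lie
foliation with dense leaves and satisfies~(b). By the Peter--Weyl
theorem, near~$e$,
\begin{displaymath}
  \Tr^k_\dis=\sum_V\dim H^k(B,V)\cdot\overline{\chi_V},
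\end{displaymath}
where $V$ runs through the irreducible representations and $\chi_V$ is
the character.

\begin{exmp}
  Let $q\ge2$ and $B=S\times S^1$, with $S$ a closed oriented surface
  of genus two. Map $\pi_1(S)$ densely into the first factor of
  $T^q=T^1\times T^{q-1}$ and $\pi_1(S^1)$ densely into the second. For
  a character~$\chi$ of~$T^q$, the space $H^1(B,\chi)$ vanishes unless
  $\chi$ is trivial on~$T^{q-1}$. In that case it has dimension~$2$ for
  $\chi\ne1$ and dimension~$5$ for $\chi=1$. Thus $\Tr^1_\dis-3$ is
  twice the Haar probability measure of~$T^{q-1}$. It is singular along
  a whole subgroup through~$e$, contrary to~\eqref{eq:conjecture}.
\end{exmp}

\begin{exmp}
  Let $B=T^3\mathbin{\#}T^3$, and map the two factors of
  $\pi_1(B)=\Z^3*\Z^3$ densely into two different maximal tori
  of~$\mathrm{SU}(2)$. Let $V_n$ be the irreducible representation of
  dimension $n+1$. Its zero weight space has dimension $z_n=1$ for
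  even~$n$ and $z_n=0$ for odd~$n$. The $V_n$-valued cocycles on each
  factor form a space of dimension $n+1+2z_n$. Hence $H^1(B,V_n)$ has
  dimension $n+1+4z_n$ for $n>0$, and dimension~$6$ for $n=0$. Writing
  the eigenvalues of a group element as~$e^{\pm i\vartheta}$, we obtain
  \begin{displaymath}
    \Tr^1_\dis=\delta_e+\frac{2}{\sin^2\vartheta}+1 .
  \end{displaymath}
  The middle term is integrable, so the limit formula gives
  $\beta_1=1$. It is unbounded near~$e$, so \eqref{eq:conjecture} fails
  for a simple group as well.
\end{exmp}

\end{document}
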